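\documentclass[aps,prd,nofootinbib,preprint,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A 125 GeV Higgs boson at tree level in a unified supersymmetric
$U(1)_{B-L}\times U(1)_R$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the minimal supersymmetric $U(1)_{B-L}\times U(1)_R$ model the D-terms give a
standard-model-like Higgs boson a tree-level mass of at most about 98 GeV. We
raise this limit to 128 GeV with the same gauge group, retaining MSSM-like
unification, the $SO(10)$ origin of all fields and the inverse seesaw. The
up-type Higgs doublet is taken from the ${\bf 144}$ and the right-handed top
quark from the ${\bf 120}$. At an explicit point with $m_{Z'}=5.9$ TeV and a
unified coupling $\alpha_G=0.08$, the lightest Higgs boson has a tree-level mass
of 125.8 GeV, so nothing is required of the stops. We also show that doublets
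from representations smaller than the ${\bf 144}$ cannot reach 120 GeV, whatever
matter is added. Under stated assumptions on the Yukawa couplings, our field
content is the unique minimal one and our charges are optimal among
representations of dimension up to 210. All results are analytic and use one-loop
running with gauge kinetic mixing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The minimal supersymmetric standard model (MSSM) unifies its gauge couplings near
$m_G\simeq10^{16}$ GeV, but the same couplings limit its tree-level Higgs mass to
$m_Z$. Nearly half of the observed squared mass must then come from loops. The
D-terms of a larger gauge group can supply part of the difference. A natural
candidate is the $SO(10)$ subgroup
$SU(3)_c\times SU(2)_L\times U(1)_R\times U(1)_{B-L}$, which can survive to the
TeV scale without disturbing unification \cite{MRV,Sliding}.

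Hirsch, Porod, Reichert and Staub \cite{HPRS}, following \cite{Hefty}, studied
the minimal model with this group, called mBLR. They found that it reaches 125
GeV more easily than the MSSM once loop corrections are included. The gain at
tree level is nevertheless modest. Krauss, Porod and Staub \cite{KPS} gave the
corresponding limit, which is 97.5 GeV for our inputs, and still needed stops of
about 2 TeV in gauge mediation.

Other extensions do somewhat better. Left-right models with $g_R=g_L$ allow
$\sqrt2\,m_W\simeq114$ GeV \cite{BabuPatra}; see also \cite{LR}. For an extra
$U(1)$, Batra, Delgado, Kaplan and Tait \cite{BDKT} obtained 116 GeV, neglecting
kinetic mixing and letting the new coupling grow to $\alpha\sim1$ at $m_G$.
General family-universal charges were examined in \cite{CR}, and kinetic mixing
and higher-order effects in \cite{Staub}. Much larger masses are possible with
new F-terms \cite{EQ}, or with non-Abelian product groups that do not fit into
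$SO(10)$ \cite{BDKT,MPW}. We know of no earlier model in which D-terms alone give
125 GeV with a single extra $U(1)$ that is perturbative up to $m_G$.

Here we construct such a model. The effect of a $U(1)$ is set by the squared
Higgs charge divided by the running inverse coupling, and the latter grows with
the sum of all squared charges. With universal Yukawa couplings, a large Higgs
charge forces large charges on three complete families. Only the top quark,
however, needs a large coupling to $H_u$. It is therefore enough to raise the
charges of $H_u$, of $t^c$ and of their vector-like partners, and $SO(10)$ offers
suitable states. Our results are the following.
\begin{itemize}
\item[(i)] With $H_u$ in the ${\bf144}$ and $t^c$ in the ${\bf120}$, the extra
D-term is 6.9 times that of the mBLR model. The tree-level limit becomes 127.9
GeV and is approached by the lightest Higgs boson.
\item[(ii)] With doublets from any smaller representation, the limit is below 120
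GeV, even if the $U(1)$ couplings diverge at $m_G$.
\item[(iii)] A nonstandard charge of $H_u$, MSSM-like unification and
renormalizable quark Yukawa couplings require a shift $\Delta b\ge3$ of the
one-loop coefficients. At $\Delta b=3$ the fields charged under the standard
model (SM) group must be ours. With representations of dimension at most 210, the
maximum is then 127.9 GeV.
\end{itemize}

Several ingredients are borrowed. The singlet sector that prevents the D-term
from decoupling is that of \cite{BDKT}, as is the use of heavy doublets to
generate small Yukawa couplings. Chiral Higgs charges were used for D-terms in
\cite{CK}. Vector-like fermions were used to alter the $Z'$ charges of light
fermions in \cite{Fox} and, within $SO(10)$, in \cite{Antusch}. Higgs fields in
the ${\bf144}$ were proposed, for a different purpose, in \cite{BGNS}.

Section \ref{sec:model} defines the model and section \ref{sec:masses} derives
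its masses, establishing (i). Section \ref{sec:constraints} proves (ii) and (iii)
and discusses the $Z'$. The running of the Yukawa couplings is treated in the
appendix.

\section{The model: $U(1)_{B-L}\times U(1)_R$ with $H_u$ in the ${\bf144}$}
\label{sec:model}

We denote the two Abelian charges by $R$ and $B$, normalized as in \cite{HPRS}.
It is convenient to use
\begin{equation}
Y=R+B,\qquad X=6B-4R .
\end{equation}
The charge $X$ commutes with $SU(5)$, and
${\bf16}={\bf10}_1+\bar{\bf5}_{-3}+{\bf1}_5$. Since $2R$ is an integer, every
state in an $SO(10)$ representation obeys
\begin{equation}
X\in6Y+5\mathbb{Z}.
\label{eq:quant}
\end{equation}
As in \cite{HPRS}, $SO(10)$ is broken at $m_G$ and only selected components of
its multiplets stay light. We do not construct the superpotential responsible for
this splitting.

\subsection{Particle content, superpotential and soft terms}

\begin{table}
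\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Superfield & $SU(3)_c\times SU(2)_L$ & $(R,B)$ & $Y$ & $X$ & Origin & Copies & Parity\\
\hline
$Q$ & $({\bf3},{\bf2})$ & $(0,\frac16)$ & $\frac16$ & $1$ & ${\bf16}$ & 3 & $-$\\
$u^c$ & $(\bar{\bf3},{\bf1})$ & $(-\frac12,-\frac16)$ & $-\frac23$ & $1$ & ${\bf16}$ & 3 & $-$\\
$d^c$ & $(\bar{\bf3},{\bf1})$ & $(\frac12,-\frac16)$ & $\frac13$ & $-3$ & ${\bf16}$ & 3 & $-$\\
$L$ & $({\bf1},{\bf2})$ & $(0,-\frac12)$ & $-\frac12$ & $-3$ & ${\bf16}$ & 3 & $-$\\
$e^c$ & $({\bf1},{\bf1})$ & $(\frac12,\frac12)$ & $1$ & $1$ & ${\bf16}$ & 3 & $-$\\
$\nu^c$ & $({\bf1},{\bf1})$ & $(-\frac12,\frac12)$ & $0$ & $5$ & ${\bf16}$ & 3 & $-$\\
$S$ & $({\bf1},{\bf1})$ & $(0,0)$ & $0$ & $0$ & ${\bf1}$ & 3 & $-$\\
$\chi\ [\bar\chi]$ & $({\bf1},{\bf1})$ & $(\frac12,-\frac12)$ & $0$ & $-5$ & $\overline{\bf16}$ & 1 & $+$\\
$H_u'\ [H_d]$ & $({\bf1},{\bf2})$ & $(\frac12,0)$ & $\frac12$ & $-2$ & ${\bf10}$ & 1 & $+$\\
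\hline
$H_u\ [H_d']$ & $({\bf1},{\bf2})$ & $(1,-\frac12)$ & $\frac12$ & $-7$ & ${\bf144}$ & 1 & $+$\\
$t^c\ [U]$ & $(\bar{\bf3},{\bf1})$ & $(-1,\frac13)$ & $-\frac23$ & $6$ & ${\bf120}$ & 1 & $-$\\
$D\ [D^c]$ & $({\bf3},{\bf1})$ & $(0,-\frac13)$ & $-\frac13$ & $-2$ & ${\bf10}$ & 2 & $-$\\
$\Sigma$ & $({\bf1},{\bf3})$ & $(0,0)$ & $0$ & $0$ & ${\bf45}$ & 1 & $+$\\
$N$ & $({\bf1},{\bf1})$ & $(0,0)$ & $0$ & $0$ & ${\bf1}$ & 1 & $+$\\
\hline
\end{tabular}
\caption{\label{tab:fields}Chiral superfields and their matter parity. A field in
square brackets has the conjugate quantum numbers. The upper block is the content
of the mBLR model. Branching rules are from \cite{Slansky}, with the sign of $X$
reversed.}
\end{table}

Table \ref{tab:fields} lists the fields. Everything beyond the three ${\bf16}$'s
is vector-like, so the anomalies cancel. The superpotential is $W=W_Y+W_H$, with
\begin{align}
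W_Y={}&y_t\,t^cQ_3H_u+Y_u\,u^cQH_u'+Y_d\,d^cQH_d+Y_e\,e^cLH_d
 +y_U\,\bar\chi\,Uu^c_3+M_DDD^c\nonumber\\
 &+Y_\nu\,\nu^cLH_u'+Y_s\,\nu^c\chi S+\tfrac12\mu_SSS,\\
W_H={}&\lambda N(\chi\bar\chi-w^2)+\lambda_1\bar\chi H_uH_d
 +\lambda_2\chi H_u'H_d'+\mu'H_uH_d'+\tfrac12M_\Sigma\Sigma^2 .
\end{align}
The light doublets will be $H_u$ and $H_d$. We take the other allowed terms to be
small, a choice preserved by non-renormalization. Two of them, $\bar\chi Dd^c$
and $H_u'\Sigma H_d$, let $D$ and $\Sigma$ decay. All coloured fields are odd
under matter parity, so no renormalizable term violates baryon number.

The soft terms of the Higgs sector are taken to be
\begin{align}
V_{\rm soft}={}&m_\chi^2(|\chi|^2+|\bar\chi|^2)+m_{H_u}^2|H_u|^2+m_{H_d}^2|H_d|^2
\nonumber\\
&+m'^2(|H_u'|^2+|H_d'|^2)-(T_1\bar\chi H_uH_d+{\rm h.c.}),
\end{align}
with real parameters, $m_\chi^2>0$ and $m'^2\ge0$. Our sign convention is
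$H_uH_d\supset+H_u^0H_d^0$. The remaining soft terms need only give positive
squared masses to the other scalars. All soft parameters are inputs at the scale
$M$ of $U(1)$ breaking.

\subsection{Gauge couplings and boundary conditions}

We set $M=10$ TeV and place all new thresholds there. One-loop running of the
measured couplings, in the SM up to 1 TeV and in the MSSM above, gives
\begin{equation}
(\alpha_1^{-1},\alpha_2^{-1},\alpha_3^{-1})(M)=(55.0,\ 30.4,\ 12.2).
\label{eq:input}
\end{equation}
Thus $g_L^2=0.4134$ and $g_Y^2=0.1371$. All our numbers use these inputs and
$v=246.2$ GeV. In this convention the MSSM limit is 91.3 GeV.

Relative to the MSSM, the second doublet pair, $t^c+U$, the two $D$ pairs and
$\Sigma$ shift $(b_1,b_2,b_3)$ by
\begin{equation}
(\tfrac35,1,0)+(\tfrac85,0,1)+2(\tfrac25,0,1)+(0,2,0)=(3,3,3).
\label{eq:db}
\end{equation}
A common shift $\Delta b$ does not affect one-loop unification, whatever the
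value of $M$. Defining $m_G$ by $\alpha_1=\alpha_2$, we have
\begin{equation}
\ell\equiv\frac1{2\pi}\ln\frac{m_G}{M}=\frac{55.0-30.4}{28/5}=4.393,\qquad
\alpha_G^{-1}=30.4-(1+\Delta b)\,\ell .
\end{equation}
Hence $m_G\simeq10^{16}$ GeV. We find $\alpha_G^{-1}=12.83$, compared with 26.01
in the mBLR model. In both cases $\alpha_3^{-1}(m_G)$ differs from
$\alpha_G^{-1}$ by 0.6, as it does in the MSSM.

Kinetic mixing \cite{Mixing} is included by writing the Abelian kinetic terms as
$-K_{ab}F^a_{\mu\nu}F^{b\,\mu\nu}/16\pi$, where $a,b=Y,X$. For fields $\phi_i$
with charge vectors $q_i=(Y_i,X_i)^T$, the D-term potential is
\begin{equation}
V_D=2\pi\,d^TK^{-1}d,\qquad d=\sum_iq_i|\phi_i|^2 .
\label{eq:VD}
\end{equation}
At one loop $K$ runs linearly. With the $SO(10)$ boundary condition,
\begin{equation}
K(M)=\alpha_G^{-1}\begin{pmatrix}5/3&0\\0&40\end{pmatrix}+\ell\sum_iq_iq_i^T .
\label{eq:K}
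\end{equation}
Completing the square in eq.~(\ref{eq:VD}) gives
\begin{equation}
V_D=\frac{g_Y^2}2\Big(\sum_iY_i|\phi_i|^2\Big)^2
+\frac{g_X^2}2\Big(\sum_ix_i|\phi_i|^2\Big)^2,
\end{equation}
where
\begin{equation}
g_Y^2=\frac{4\pi}{K_{YY}},\qquad
g_X^2=\frac{4\pi}{K_{XX}-K_{XY}^2/K_{YY}},\qquad
x=X-\frac{K_{XY}}{K_{YY}}\,Y .
\end{equation}

\begin{table}
\begin{tabular}{|l|ccc|}
\hline
 & ${\rm Tr}\,Y^2$ & ${\rm Tr}\,XY$ & ${\rm Tr}\,X^2$\\
\hline
three ${\bf16}$'s & 10 & 0 & 240\\
$\chi,\bar\chi$ & 0 & 0 & 50\\
$H_u',H_d$ & 1 & $-4$ & 16\\
\hline
mBLR model & 11 & $-4$ & 306\\
\hline
$H_u,H_d'$ & 1 & $-14$ & 196\\
$t^c,U$ & $8/3$ & $-24$ & 216\\
$2\times(D,D^c)$ & $4/3$ & 8 & 48\\
\hline
this model & 16 & $-34$ & 766\\
\hline
\end{tabular}
\caption{\label{tab:traces}The entries of $\sum_iq_iq_i^T$.}
\end{table}

With the traces of table \ref{tab:traces},
\begin{equation}
K_{YY}=91.67,\quad K_{XY}=-149.4,\quad K_{XX}=3878,\qquad
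g_X^2=3.457\times10^{-3},\quad x=X+1.629\,Y .
\label{eq:numbers}
\end{equation}
The light doublets have $x_u=-6.185$ and $x_d=1.185$.

To a doublet of charge $q=(\frac12,X_H)^T$ we associate the D-term mass
\begin{equation}
m_D^2=\frac{v^2}4\left(g_L^2+16\pi\,q^TK^{-1}q\right)
=\frac{v^2}4\left(g_L^2+g_Y^2+4g_X^2x^2\right).
\label{eq:mD}
\end{equation}
For our $H_u$,
\begin{equation}
4g_X^2x_u^2=0.529,\qquad m_D=127.9\ {\rm GeV}.
\label{eq:main}
\end{equation}
The mBLR model has $K_{XY}=-17.6$ and $K_{XX}=2385$, and so $4g_X^2x^2=0.0765$
and $m_D=97.5$ GeV. This reproduces the limit of \cite{KPS}, where
$2g_X|x|\simeq0.27$ was found.

\subsection{Symmetry breaking}

At vanishing doublet fields the singlet potential is
\begin{equation}
V_0=\lambda^2|\chi\bar\chi-w^2|^2+(m_\chi^2+\lambda^2|N|^2)(|\chi|^2+|\bar\chi|^2)
+\tfrac{25}2g_X^2(|\bar\chi|^2-|\chi|^2)^2 .
\end{equation}
Assume $f^2\equiv w^2-m_\chi^2/\lambda^2>0$. From
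$|\chi|^2+|\bar\chi|^2\ge2|\chi\bar\chi|$ it follows that, up to a gauge
transformation, the minimum is
\begin{equation}
\chi=\bar\chi=f,\qquad N=0 .
\end{equation}
This point is D-flat, so the sfermion masses receive no D-term shifts of order
$f^2$. It generates $\mu=\lambda_1f$, a mass $\lambda_2f$ for the primed
doublets, and a mass $y_Uf$ for the pair $(U,u_3^c)$.

We first set $\mu'=0$ and restore it in section \ref{sec:fermions}. The
parameters $m_{H_u}^2$, $m_{H_d}^2$ and $T_1$ can be traded for $m_A^2>0$,
$\beta$ and $m_H^2$ through
\begin{equation}
\begin{pmatrix}m_{H_u}^2+\mu^2&-T_1f\\-T_1f&m_{H_d}^2+\mu^2\end{pmatrix}
=m_A^2\begin{pmatrix}c_\beta^2&-s_\beta c_\beta\\-s_\beta c_\beta&s_\beta^2\end{pmatrix}
+m_H^2\,{\bf1},
\end{equation}
where $s_\beta=\sin\beta$ and $c_\beta=\cos\beta$. The doublet $H$ with squared
mass $m_H^2$ is embedded as $H_u^0=s_\beta H^0$ and $H_d^0=c_\beta H^{0*}$. A
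small negative $m_H^2$ breaks the electroweak symmetry.

\section{Masses}
\label{sec:masses}

\subsection{Gauge boson and singlet scalars}

The real singlet fluctuations are canonically normalized by writing
$\bar\chi=f+(\rho+\sigma)/2$ and $\chi=f+(\rho-\sigma)/2$. Then
\begin{equation}
|\chi|^2+|\bar\chi|^2=2\chi\bar\chi+\sigma^2,\qquad
|\bar\chi|^2-|\chi|^2=(2f+\rho)\,\sigma .
\end{equation}
Expanding the kinetic terms and $V_0$ gives
\begin{equation}
m_{Z'}=10\,g_Xf,\qquad m_\sigma^2=m_{Z'}^2+2m_\chi^2,\qquad
m_\rho^2=m_N^2=2\lambda^2f^2 .
\end{equation}
The phase of $\chi\bar\chi$ is a pseudoscalar of squared mass $2\lambda^2w^2$.
Unlike in the mBLR model, there is no light singlet.

\subsection{The lightest Higgs boson}

The terms quartic in $H$, together with those linear in a heavy singlet, are
\begin{align}
V\supset{}&\Big[\tfrac18(g_L^2+g_Y^2)c_{2\beta}^2+\tfrac12g_X^2x_H^2
+\lambda_1^2s_\beta^2c_\beta^2\Big]|H|^4\nonumber\\
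&+\Big[g_Xx_Hm_{Z'}\,\sigma+\delta\,f\,(\rho+\sigma)
+\lambda\lambda_1fs_\beta c_\beta\,(N+N^*)\Big]|H|^2,
\end{align}
with
\begin{equation}
x_H=x_us_\beta^2+x_dc_\beta^2,\qquad
\delta=\lambda_1^2-\frac{m_A^2s_\beta^2c_\beta^2}{f^2}.
\end{equation}
The three terms in the second line have the following origins. The first is the
cross term in $\frac12g_X^2(10f\sigma+x_H|H|^2)^2$. The second comes from
expanding
$(\lambda_1^2|\bar\chi|^2-2T_1s_\beta c_\beta\,{\rm Re}\,\bar\chi)|H|^2$ with
$T_1f=m_A^2s_\beta c_\beta$. The third comes from
$|\lambda N\chi+\lambda_1H_uH_d|^2$. The heavy doublet couples linearly only to
three powers of $H$, so it first contributes at order $|H|^6$.

At $m_H^2=0$, every scalar other than $H$ and the $U(1)$ Goldstone boson has a
positive squared mass. For small $H$ these fields can therefore be eliminated by
minimization. A real field of mass $m$ coupled as $A\phi|H|^2$ contributes
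$-A^2|H|^4/2m^2$. The result is
$m_H^2|H|^2+\lambda_{\rm eff}|H|^4+O(|H|^6)$. For $\lambda_{\rm eff}>0$ and
$m_H^2\simeq-\lambda_{\rm eff}v^2$ this yields a local minimum of the full
potential, with $m_h^2=2\lambda_{\rm eff}v^2$. Explicitly,
\begin{equation}
\frac{m_h^2}{v^2}=\frac{g_L^2+g_Y^2}4\,c_{2\beta}^2+g_X^2x_H^2
-\frac{(g_Xx_Hm_{Z'}+\delta\,f)^2}{m_{Z'}^2+2m_\chi^2}
+\lambda_1^2s_\beta^2c_\beta^2-\frac{\delta^2}{2\lambda^2}.
\label{eq:mh}
\end{equation}
Corrections are suppressed by $v^2$ over the squared heavy masses. To the same
accuracy $h$ has SM couplings.

For $\lambda_1,\delta\to0$ the extra D-term carries the non-decoupling factor
$2m_\chi^2/(m_{Z'}^2+2m_\chi^2)$ of \cite{BDKT}. If also $\tan\beta$ and
$m_\chi/m_{Z'}$ are large, $m_h$ approaches the value $m_D=127.9$ GeV of
eq.~(\ref{eq:main}). Only ratios of heavy masses enter eq.~(\ref{eq:mh}), so the
effect does not rely on a light $Z'$.

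\subsection{Numerical example}

Consider the point
\begin{gather}
f=10\ {\rm TeV},\quad m_\chi=3m_{Z'},\quad m_A=2\ {\rm TeV},\quad\tan\beta=20,
\nonumber\\
\lambda=0.25,\quad\lambda_1=0.05,\quad\lambda_2=0.4,\quad y_U=1 .
\label{eq:point}
\end{gather}
The ratio $m_\chi/m_{Z'}$ is the one used in the Abelian example of \cite{BDKT}.
Here $m_{Z'}=5.9$ TeV, $m_\rho=3.5$ TeV, $\mu=500$ GeV, $x_H=-6.167$ and
$\delta=0.0024$. The five terms of eq.~(\ref{eq:mh}) are
\begin{equation}
\frac{m_h^2}{v^2}=0.13625+0.13149-0.00677+0.00001-0.00005=0.2609,
\end{equation}
so that
\begin{equation}
m_h^{\rm tree}=125.8\ {\rm GeV}.
\end{equation}
The F-term quartic, which is the fourth term, plays no role.

Varying $m_\chi$ at fixed $f$ moves $m_h^{\rm tree}$ continuously from 92 to 127
GeV. The stop loops usually add a positive contribution, and the observed mass
then corresponds to a smaller $m_\chi$ or $\tan\beta$. No minimum size of that
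contribution is needed. By comparison, an unmixed SM-like Higgs boson needs at
least $(78\ {\rm GeV})^2$ from loops in the mBLR model, and
$(85\ {\rm GeV})^2$ in the MSSM.

We have not included two-loop running or threshold corrections at $M$ and $m_G$.
The limit $m_D$ stays above 125 GeV unless they reduce $g_X^2x_u^2$ by more than
9\%.

\subsection{Quarks, leptons and neutrinos}
\label{sec:fermions}

For $\mu'\ne0$ the F-term of $H_d'$ is $\lambda_2\chi H_u'+\mu'H_u$. When
$m'\ll\lambda_2f$, it induces
\begin{equation}
H_u'\simeq-\theta H_u,\qquad\theta=\frac{\mu'}{\lambda_2f}.
\end{equation}
Since $u_3^c$ pairs with $U$, the light up-type singlets are $u^c_1$, $u^c_2$ and
$t^c$. For $Y_u={\rm diag}(Y_{u,1},Y_{u,2},0)$ their Yukawa matrix is
${\rm diag}(-\theta Y_{u,1},-\theta Y_{u,2},y_t)$. The charm mass is obtained for
$\theta=0.03$ and $|Y_{u,2}|\simeq0.1$.

In the Higgs potential the sign of $\theta$ can be absorbed into the primed
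doublets, so eq.~(\ref{eq:mh}) changes only at order $\theta^2$. The leading
change is $x_u\to x_u+5\theta^2$, which lowers $m_h$ by less than 0.1 GeV.

The matrices $Y_d$ and $Y_e$ are unrestricted. They give the remaining charged
fermion masses and the CKM matrix. The charges of $Q$, $d^c$, $L$ and $e^c$ are
family universal and the up-type matrix is diagonal, so the $Z'$ couplings to the
light charged fermions conserve flavour.

Neutrinos acquire mass through the inverse seesaw \cite{MV},
\begin{equation}
m_\nu\simeq\frac{\theta^2v^2s_\beta^2}{2f^2}\,
Y_\nu^T(Y_s^T)^{-1}\mu_S\,Y_s^{-1}Y_\nu .
\end{equation}
For invertible $Y_\nu$ and $Y_s$, the matrix $\mu_S$ can be chosen to fit the
oscillation data.

\section{Constraints and decays}
\label{sec:constraints}

We now ask whether a simpler model could do as well. Consider any model with the
same gauge group between $M$ and $m_G$ and with unbroken matter parity. Its
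chiral fields are three ${\bf16}$'s, the pair $\chi,\bar\chi$, and an arbitrary
vector-like set of components of $SO(10)$ multiplets that includes the Higgs
doublets.

According to the branching rules \cite{Slansky}, the colourless doublets with
$Y=\frac12$ in representations of dimension at most 210 have the following
charges.
\begin{center}
\begin{tabular}{|l|cccc|}
\hline
$X_H$ & $-2$ & $3$ & $-7$ & $8$\\
smallest representation & ${\bf10}$ & $\overline{\bf16}$ & ${\bf144}$ & ${\bf210}$\\
\hline
\end{tabular}
\end{center}

\subsection{Doublets from smaller representations}
\label{sec:nogo}

\emph{If the doublets that break the electroweak symmetry come from
representations of dimension below 144, then $m_D<120$ GeV. If they have the
standard charge $X_H=-2$, then $m_D<110$ GeV. Both limits hold for any additional
matter and any positive matrix $K(m_G)$.}

We first recall why $m_D$ limits the Higgs mass; see, e.g., \cite{CE}. Rescale
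all doublet vevs by a factor $r$, keeping the singlets fixed. The potential has
the form ${\rm const}+V_2r^2+V_4r^4$. Stationarity at $r=1$ fixes the diagonal
entry of the scalar mass matrix in this direction:
\begin{equation}
\sum_i\kappa_i^2m_i^2=\frac{8V_4}{v^2}.
\end{equation}
Here $\kappa_i$ is the $WW$ coupling of the $i$-th scalar in SM units.

The doublets contribute $(v^2/2)\sum_j\pm p_jq_j$ to the vector $d$ of
eq.~(\ref{eq:VD}), where $p_j\ge0$ and $\sum_jp_j=1$. Since $d^TK^{-1}d$ is
convex, the D-term part of $8V_4/v^2$ is at most the largest $m_D^2$ of the
participating doublets. In the absence of F-term quartics, a scalar with coupling
$\kappa$ is therefore no heavier than this $m_D$ divided by $|\kappa|$.

To bound $m_D$, note that each term in eq.~(\ref{eq:K}) is positive semidefinite.
Keeping only the families, $\chi$, $\bar\chi$, and the doublet in question with
its conjugate, we get
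\begin{equation}
K\ge\ell\,(b_0+4qq^T),\qquad b_0={\rm diag}(10,290).
\end{equation}
Inversion reverses this matrix inequality. With
$p=q^Tb_0^{-1}q=1/40+X_H^2/290$, the rank-one inversion formula gives
\begin{equation}
q^TK^{-1}q\le\frac1{\ell\,(4+1/p)} .
\end{equation}
For $X_H=-2$ one has $4+1/p=29.78$ and $m_D\le109.9$ GeV. For $X_H=3$ one has
$4+1/p=21.85$ and $m_D\le119.2$ GeV. These are the only charges available below
dimension 144, which proves the statement.

\subsection{Minimal field content}
\label{sec:minimal}

We add three assumptions:
\begin{itemize}
\item[(a)] The fields beyond the MSSM shift $b_1$, $b_2$ and $b_3$ by a common
amount $\Delta b$.
\item[(b)] The doublet $H_u$ has a definite charge $X_H$ and a renormalizable
Yukawa coupling to up-type quarks.
\item[(c)] All six quarks acquire masses of first order in $v$ from
renormalizable Yukawa couplings.
\end{itemize}
\emph{If $X_H\ne-2$, then $\Delta b\ge3$. For $\Delta b=3$, the additional fields
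charged under the SM group have exactly the SM quantum numbers of the lower block
of table \ref{tab:fields}.}

Suppose $\Delta b\le3$. Let $n_Q$, $n_U$ and $n_D$ count the vector-like pairs
with the SM quantum numbers of $Q$, $u^c$ and $d^c$. One such pair shifts
$(b_1,b_2,b_3)$ by $(\frac15,3,2)$, $(\frac85,0,1)$ and $(\frac25,0,1)$,
respectively.

Assume first that $H_u$ and its conjugate are the only Higgs doublets. As
$X_H\ne-2$, neither couples to two quarks from the three ${\bf16}$'s. The up-type
and down-type Yukawa matrices then have rank at most $n_Q+n_U$ and $n_Q+n_D$.
Projection onto the light quarks cannot increase these ranks. By (c) both are at
least three, so $\Delta b\ge2n_Q+n_U+n_D\ge6$, a contradiction. There is
therefore a second doublet pair, which contributes $(\frac35,1,0)$.

A vector-like $Q$ would now give $\Delta b\ge4$. Hence $n_Q=0$, and (b) requires
$n_U\ge1$. After subtracting one $U$ pair and the second doublet pair, the
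remaining fields must contribute
\begin{equation}
(\Delta b-\tfrac{11}5,\ \Delta b-1,\ \Delta b-1).
\end{equation}
Vector-like fields shift $b_3$ by an integer, and the first entry cannot be
negative. Thus $\Delta b=3$ and the remainder is $(\frac45,2,2)$.

A colour octet contributes 3 to $b_3$, and sextet pairs or larger representations
contribute more. A colour-triplet pair with nonzero isospin contributes at least
3 to $b_2$. The remaining coloured fields are therefore two triplet pairs of zero
isospin. Their hypercharges lie in $-\frac13+\mathbb Z$, so each pair contributes
$\frac{18}5Y^2\ge\frac25$ to $b_1$. Both must then be of the $D$ type, and they
exhaust the shift of $b_1$.

All other fields are colourless with $Y=0$, and hence have integer isospin. They
shift $b_2$ by 2, so apart from SM singlets they consist of one weak triplet.
This is the content of eq.~(\ref{eq:db}).

\subsection{Optimal charges}

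\emph{Assume (a)--(c), the boundary condition in eq.~(\ref{eq:K}),
$\Delta b\le3$, and representations of dimension at most 210. Then the largest
possible $m_D$ for $H_u$ is the value 127.9 GeV attained by our model.}

The cases $X_H=-2$ and $X_H=3$ are covered by section \ref{sec:nogo}. Otherwise
section \ref{sec:minimal} applies, and by (b) the extra up-type singlet has
$X=-1-X_H$. For $X_H=8$ this is $-9$, which occurs in no representation of
dimension at most 210. Thus $X_H=-7$.

Since $n_Q+n_U=1$, condition (c) forces the second doublet pair to couple to the
ordinary families, so it has $X=\mp2$. The single triplet is its own conjugate
and has $X=0$. Further SM singlets can only increase $K$. It remains to vary the
charges of the two $D$ pairs, which by eq.~(\ref{eq:quant}) satisfy
$X_D\in-2+5\mathbb Z$.

For this we use
\begin{equation}
\frac1{q^TK^{-1}q}=\min_{z^Tq=1}z^TKz .
\end{equation}
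On the line $z^Tq=1$, let $I$ be the segment $z=(s,-1)^T/(7+s/2)$ with
$-\frac32\le s\le\frac{27}2$. For our model the minimum is 75.5, attained at
$s\simeq1.6$, which lies in $I$.

On $I$, a $D$ pair adds $6\ell\,(X_D+s/3)^2/(7+s/2)^2$ to $z^TKz$. This is
smallest for $X_D=-2$, because $|s/3-2|\le\frac52$. No other choice of charges
can therefore give a lower value on $I$.

Outside $I$ we drop the $D$ pairs altogether. The remaining matrix $K_0\le K$ has
entries $(YY,XY,XX)=(85.8,-184.5,3667)$. The convex function $z^TK_0z$ equals
84.7 and 128.5 at the two ends of $I$, and is below 75.5 at $s\simeq1.6$. It thus
exceeds 84 everywhere outside $I$. Our charges give the smallest minimum, and
hence the largest $m_D$.

The restriction on the representations matters. Giving $H_u$, $t^c$ and $\chi$
the charges $X=-12$, $11$ and $-10$ leads to ${\rm Tr}\,X^2=1806$,
${\rm Tr}\,XY=-64$ and $m_D=139$ GeV. This variant needs much larger multiplets
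and a type-I seesaw, and we do not pursue it.

\subsection{$Z'$ physics}

The $Z'$ couples with strength $g_Xx$. From eq.~(\ref{eq:numbers}),
\begin{equation}
(x_Q,\,x_{u^c},\,x_{t^c},\,x_{d^c},\,x_L,\,x_{e^c})
=(1.27,\,-0.09,\,4.91,\,-2.46,\,-3.81,\,2.63).
\end{equation}
Each light Weyl fermion contributes $g_X^2x^2m_{Z'}/24\pi$ to the width. By
Goldstone equivalence, $W^+W^-$ and $Zh$ together contribute the same expression
with $x=x_H$. Counting SM final states only, the branching ratios are as follows.
\begin{center}
\begin{tabular}{|l|ccc|}
\hline
 & $t\bar t$ & $W^+W^-+Zh$ & $e^+e^-$\\
\hline
this model & 0.26 & 0.13 & 0.071\\
mBLR model & 0.03 & 0.02 & 0.065\\
\hline
\end{tabular}
\end{center}
The charges that raise the Higgs mass thus also enhance the top and diboson
modes, which would distinguish the two models.

The squared couplings to $u\bar u$ and $d\bar d$ are 0.58 and 0.52 times their
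mBLR values. The dilepton rate is therefore below that of the $Z_\chi$, for which
ATLAS has set a limit of 4.8 TeV \cite{ATLAS}. The point (\ref{eq:point}) lies
above this limit. At that point, $Z$--$Z'$ mixing shifts the $\rho$ parameter by
$x_H^2v^2/(100f^2)=2.3\times10^{-4}$.

\section{Conclusions}

The small D-term of the minimal $U(1)_{B-L}\times U(1)_R$ model is a consequence
of taking both Higgs doublets from the ${\bf10}$. Moving $H_u$ to the ${\bf144}$
and $t^c$ to the ${\bf120}$ raises the tree-level limit from 97.5 to 127.9 GeV.
The gauge group is unchanged, and the couplings still unify perturbatively. The
observed mass can then belong to the lightest Higgs boson, with SM couplings and
no help from stop loops. No smaller Higgs representation suffices, and under the
assumptions of section \ref{sec:constraints} the model is both minimal and
optimal.

The price is additional vector-like matter, a singlet, and large multiplets at
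$m_G$. The soft mass $m_\chi$ must be of the order of $m_{Z'}$ or larger, and we
make no claim about fine-tuning. We have established a local minimum of the
tree-level potential with soft terms specified at $M$. Its stability against
distant sfermion directions, the origin of the soft terms and the loop-corrected
spectrum remain to be studied.

\appendix
\section{Running of the Yukawa couplings}

We check that the point (\ref{eq:point}) has no Landau pole below $m_G$.
Couplings of size 0.1 or less are neglected. Let $\tau=\ln(Q/M)/8\pi^2$, where
$Q$ is the renormalization scale, so that $0\le\tau\le0.35$. The Abelian gauge
terms in the one-loop equations \cite{MartinVaughn} are negative. Dropping them
gives
\begin{align}
d\ln y_t^2/d\tau&\le6y_t^2+y_b^2-\tfrac{16}3g_3^2-3g_L^2,\\
d\ln y_b^2/d\tau&\le6y_b^2+y_t^2+y_\tau^2-\tfrac{16}3g_3^2-3g_L^2,\\
d\ln y_\tau^2/d\tau&\le4y_\tau^2+3y_b^2-3g_L^2,\\
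d\ln y_U^2/d\tau&\le5y_U^2+\lambda^2-\tfrac{16}3g_3^2,\\
d\ln\lambda_2^2/d\tau&\le4\lambda_2^2+\lambda^2-3g_L^2,\\
d\ln\lambda^2/d\tau&\le3\lambda^2+3y_U^2+2\lambda_2^2 .
\end{align}
Since $b_3=0$ and $b_2>0$, we have $\frac{16}3g_3^2=5.49$ and $3g_L^2\ge1.24$
throughout.

For $\tan\beta=20$ the initial values are $y_t\simeq0.8$, $y_b\simeq0.3$ and
$y_\tau\simeq0.2$. The flow thus starts in the region
\begin{equation}
y_t^2\le1,\quad y_b^2\le0.2,\quad y_\tau^2\le0.1,\quad y_U^2\le1,\quad
\lambda_2^2\le0.16,\quad\lambda^2\le0.4 .
\end{equation}
In this region the first five right-hand sides are negative, so the flow can
leave only through $\lambda^2=0.4$. The last right-hand side is at most 4.52,
which gives
\begin{equation}
\lambda^2\le0.25^2\,e^{4.52\times0.35}<0.31 .
\end{equation}
The couplings therefore remain in the region up to $m_G$.

\end{document}
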